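\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spanop}{span}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A proof of the Ferapontov--Marshall conjecture]{Haantjes torsion and hydrodynamic chains: a proof of the Ferapontov--Marshall conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

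\begin{abstract}
Ferapontov and Marshall conjectured that a hydrodynamic chain $u_t=V(u)u_x$ is integrable by hydrodynamic reductions whenever its Haantjes tensor and its semi-Hamiltonian tensor vanish. We prove this for every chain whose spectrum has finite nonzero multiplicity, and show that it fails in multiplicity zero and in infinite multiplicity. The reductions are formal power series, which converge for block Hessenberg chains. For chains of shift one we prove that a single nontrivial symmetry forces both tensors to vanish, and that their vanishing yields an infinite commuting hierarchy and a complete set of conservation laws.
\end{abstract}

\maketitle

\section{Introduction}

Consider an infinite quasilinear system
\begin{equation}\label{chain}
u_t=V(u)u_x,\qquad u=(u^1,u^2,\dots),
\end{equation}
in which every row of $V$ has finitely many nonzero entries and every entry depends on finitely many unknowns. Such systems, the class $C$ of \cite{FM}, are called \emph{hydrodynamic chains}. The prototype is Benney's chain $u^n_t=u^{n+1}_x+(n-1)u^{n-1}u^1_x$. Following the work of Gibbons and Tsarev \cite{GT}, a chain is called integrable if, for every $m$, it has semi-Hamiltonian $m$-component reductions depending on $m$ functions of one variable (Definition~\ref{def:int} below).

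For finitely many unknowns and distinct characteristic speeds, integrability in the sense of Tsarev \cite{Tsarev} is decided by two tensors:
\begin{enumerate}
\item the Haantjes tensor $H$, which is the obstruction to the existence of Riemann invariants;
\item the tensor $P$ of Pavlov, Svinolupov and Sharipov \cite{PSS}, which is the obstruction to the semi-Hamiltonian property.
\end{enumerate}
Arsie and Lorenzoni \cite{AL} recently showed that $n$ independent commuting symmetries force $H=0$ for any $\mathfrak{gl}$-regular system with $n$ components, as conjectured in \cite{BKM}.

For chains, the known results are either necessary conditions or concern special families.
\begin{itemize}
\item Ferapontov and Marshall \cite{FM} observed that $H$ and $P$ make sense for chains and that their vanishing is necessary for integrability. For chains with simple spectrum they showed that $H=0$ produces reductions with two components.
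\item The Haantjes test was applied to Hamiltonian chains in \cite{FM,FKMP,GR} and to a chain from random matrix theory in \cite{BDM}. In each case integrability has to be established by a separate computation.
\item A chain has \emph{shift one} if its $n$-th equation involves only $u^1,\dots,u^{n+1}$ and their $x$-derivatives, and $V^n_{n+1}\neq0$. Odesskii and Sokolov \cite{OS} classified the chains of shift one that are integrable by reductions, and suggested that all of them can be written as conservation laws. Explicit descriptions of conservative chains and of their commuting flows are given in \cite{Pavlov,PZ}.
\end{itemize}
The general criterion was proposed in 2005, with sufficiency left open.

\begin{conjecture}[Ferapontov--Marshall \cite{FM}]\label{conj}
A hydrodynamic chain is integrable if and only if $H=0$ and $P=0$.
\end{conjecture}

Two definitions are needed to state the answer. The \emph{multiplicity} of a chain is the dimension of the space of solutions $\xi=(\xi^1,\xi^2,\dots)$ of $V\xi=\la\xi$, where $\la$ is an indeterminate. Multiplicity one is the simple spectrum case of \cite{FM}. A chain is \emph{block Hessenberg} if there are positive integers $n_0<n_1<\cdots$ such that, for every $k$, the first $n_k$ equations involve only $u^1,\dots,u^{n_{k+1}}$ and their $x$-derivatives, and the matrix $(V^i_j)$ with $i\le n_k<j\le n_{k+1}$ has rank $n_{k+1}-n_k$. Chains of shift one are block Hessenberg.

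\begin{theorem}\label{thm:main}
A chain of finite nonzero multiplicity with $H=0$ and $P=0$ is integrable. For block Hessenberg chains the hypothesis on the multiplicity is automatic, and the reductions can be taken convergent whenever their free functions are.
\end{theorem}

The hypothesis cannot be removed. In multiplicity zero and in infinite multiplicity there are chains with $H=P=0$ that have no two-component reduction at all. Outside the block Hessenberg class, reductions have to be understood as formal power series, since even one-component reductions may diverge.

The second result compares reductions with the notion of integrability used in \cite{AL,BKM}. For a chain of shift one, a single symmetry is enough.

\begin{theorem}\label{thm:shift}
For a chain of shift one the following are equivalent:
\begin{enumerate}
\item[(i)] $H=0$ and $P=0$;
\item[(ii)] the chain is integrable;
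\item[(iii)] locally, there is a symmetry $u_\tau=W(u)u_x$ such that $W$ is not a constant linear combination of $\Id$ and $V$;
\item[(iv)] for every $d$, locally, there are pairwise commuting symmetries $W_0,\dots,W_d$, where $W_k$ is a polynomial of degree $k$ in $V$ with functional coefficients;
\item[(v)] $H=0$ and, locally, there are three conservation laws with functionally independent densities;
\item[(vi)] $H=0$ and, for every $n$, a local triangular change of the unknowns turns the first $n$ equations into conservation laws.
\end{enumerate}
\end{theorem}

In particular, a conservative chain of shift one is integrable if and only if $H=0$, and the suggestion of \cite{OS} is correct in the local sense (vi).

Both proofs use the fact that a chain has eigenvector fields with arbitrary \emph{constant} eigenvalues, so that the Jacobi identity splits into independent spectral components. The relation between the Jacobi identity and the compatibility of a scalar Gibbons--Tsarev system was noticed by Odesskii \cite[Remark 3.1]{O}. The main difficulty in Theorem~\ref{thm:main} is that, in higher multiplicity, most eigenvectors need not be tangent to any reduction. We single out suitable ones by means of a commutative algebra acting on the eigenspaces, and we use $P=0$ to show that this choice is consistent.

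Section~\ref{sec:chains} fixes the setting. Section~\ref{sec:curve} constructs the commutative algebra, and Section~\ref{sec:GT} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:shift} is proved in Section~\ref{sec:shift}. The first appendix answers a second question of \cite{FM}, by showing that the reconstruction of a conservative chain from its first three equations is never obstructed. The second appendix contains the counterexamples.

\section{Chains and their reductions}\label{sec:chains}

We work in the holomorphic category. Let $U_n\subseteq\C^n$ be domains such that the coordinate projection maps $U_{n+1}$ onto $U_n$ with connected fibres, and let $U$ be their projective limit. Let $\F$ be the union of the fields of quotients of holomorphic functions on the $U_n$. The entries of $V$ belong to $\F$, and the multiplicity is a dimension over $\F(\la)$.

A property holds at a \emph{generic} point of $U\times\C^m$ if it holds outside the zero sets of countably many nonzero holomorphic functions, each of finitely many variables. Generic points are dense, by Baire's theorem. \emph{Locally} means on the part of $U$ lying over a small ball in some $U_n$.

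A vector field is an arbitrary series $X=\sum X^n\pa/\pa u^n$, whereas a one-form is a finite combination of the $du^n$. Vector fields form a Lie algebra, and $V$ acts on them. Put
\begin{align*}
N(X,Y)&=V^2[X,Y]+[VX,VY]-V[VX,Y]-V[X,VY],\\
H(X,Y)&=V^2N(X,Y)+N(VX,VY)-VN(VX,Y)-VN(X,VY).
\end{align*}
The tensor $P$ is defined in \cite[Section 4]{PSS} as follows, with $B=V^2$:
\begin{align*}
K(X,Y,Z)&=\sum_{\rm cyc}\Bigl(B[X,N(Y,Z)]-[BX,N(Y,Z)]+BN(X,[Y,Z])\\
&\hspace{4em}+N\bigl(X,B[Y,Z]-[BY,Z]-[Y,BZ]\bigr)\Bigr),\\
M(X,Y,Z)&=N\bigl(X,VN(Y,Z)-N(VY,Z)-N(Y,VZ)\bigr)+N(VX,N(Y,Z))\\
&\quad-N(N(X,Z),VY)+N(N(X,Y),VZ),\\
Q(X,Y,Z)&=K(VX,VY,Z)+K(VX,Y,VZ)-K(BX,Y,Z)-K(X,VY,VZ)\\
&\quad+4M(VX,Y,Z)-2M(X,VY,Z)-2M(X,Y,VZ),\\
P(X,Y,Z)&=VQ(X,VY,Z)+VQ(X,Y,VZ)-BQ(X,Y,Z)-Q(X,VY,VZ).
\end{align*}
All of these are tensors, with finitely many nonzero components for each value of the upper index. A \emph{symmetry} of $V$ is a chain $W$ whose flow commutes with \eqref{chain}, that is, $VW=WV$ and
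\begin{equation}\label{symm}
[VX,WX]-V[X,WX]-W[VX,X]=0\qquad\text{for all }X .
\end{equation}
A function $h$ is the density of a \emph{conservation law} if $V^*dh$ is closed.

\begin{definition}
An \emph{$m$-component reduction} consists of formal power series $u^n(r)$, $n\ge1$, and $v^1(r),\dots,v^m(r)$ in $r=(r^1,\dots,r^m)$ such that
\[
V(u)\,\pa_iu=v^i\,\pa_iu,\qquad \pa_i=\pa/\pa r^i .
\]
We require that the entries of $V$ be holomorphic at $u(0)\in U$, that the $v^i(0)$ be distinct, and that $\pa_iu(0)\ne0$. The reduction is \emph{semi-Hamiltonian} if the series $\Gamma_{ij}=\pa_jv^i/(v^j-v^i)$ satisfy $\pa_k\Gamma_{ij}=\pa_j\Gamma_{ik}$ for distinct $i,j,k$.
\end{definition}

A reduction maps solutions of $r^i_t=v^ir^i_x$ to solutions of \eqref{chain}. The following is a precise form of \cite[Definition 3]{FM}.

\begin{definition}\label{def:int}
A chain is \emph{integrable} if for every $m$ there are indices $k_1,\dots,k_m$ with the following property. For generic $(u_0,v_0)\in U\times\C^m$ and arbitrary power series $\ell_i(r^i)$ with $\ell_i(0)=v_0^i$, there is a semi-Hamiltonian reduction such that
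\begin{equation}\label{data}
u(0)=u_0,\qquad\text{and}\qquad u^{k_i}=u_0^{k_i}+r^i,\quad v^i=\ell_i(r^i)\quad\text{on the $r^i$-axis}.
\end{equation}
\end{definition}

The condition on $u^{k_i}$ removes the freedom of reparametrizing $r^i$, so the $m$ functions $\ell_i$ are essential.

The next two lemmas collect known facts about diagonal systems.

\begin{lemma}\label{lem:natural}
The differential of a reduction maps the tensors $N,H,P$ of $\operatorname{diag}(v^1,\dots,v^m)$ to those of $V$. Hence, for distinct $i,j,k$,
\begin{align*}
N(\pa_iu,\pa_ju)&=(v^i-v^j)(\pa_jv^i\,\pa_iu+\pa_iv^j\,\pa_ju),\qquad H(\pa_iu,\pa_ju)=0,\\
P(\pa_iu,\pa_ju,\pa_ku)&=(v^i-v^j)^4(v^i-v^k)^4(\pa_k\Gamma_{ij}-\pa_j\Gamma_{ik})\,\pa_iu .
\end{align*}
In particular, if $P=0$ then every reduction is semi-Hamiltonian.
\end{lemma}

\begin{proof}
The tensors $N$ and $K$ are Fr\"olicher--Nijenhuis brackets, up to constant factors, and brackets of related tensors are related \cite[Section 8]{KMS}. In each component this is a chain rule identity with finitely many terms, so it applies here. The other tensors are obtained algebraically from $V,N,K$. The values for a diagonal operator are computed in \cite[Section 4]{PSS}; see (4.7) and (4.19) there for $P$.
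\end{proof}

The tensor on the left of \eqref{symm} is natural in the same sense. For $m$-tuples of series $w=(w^i)$ and $\alpha=(\alpha_i)$, and for $i\ne j$, put
\[
(T_jw)^i=\pa_jw^i-\Gamma_{ij}(w^j-w^i),\qquad
(S_j\alpha)_i=\pa_j\alpha_i-\Gamma_{ij}\alpha_i-\Gamma_{ji}\alpha_j .
\]
The equations $T_jw=0$ describe the diagonal symmetries of the reduction, any two of which commute. The differential of a conserved density satisfies $S_j\alpha=0$.

\begin{lemma}[Tsarev \cite{Tsarev}]\label{lem:tsarev}
Let $R_{ijk}=\pa_k\Gamma_{ij}+\Gamma_{ij}\Gamma_{ik}-\Gamma_{ij}\Gamma_{jk}-\Gamma_{ik}\Gamma_{kj}$ for distinct $i,j,k$. Then
\begin{align}
([T_k,T_j]w)^i&=R_{ikj}(w^k-w^i)-R_{ijk}(w^j-w^i),\label{TT}\\
([S_k,S_j]\alpha)_i&=(R_{ikj}-R_{ijk})\alpha_i-R_{jik}\alpha_j+R_{kij}\alpha_k .\label{SS}
\end{align}
The reduction is semi-Hamiltonian if and only if all $R_{ijk}$ vanish.
\end{lemma}

\begin{proof}
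Both identities follow by expanding the left-hand sides, which involve only the components defined above. The semi-Hamiltonian condition reads $R_{ijk}=R_{ikj}$. Since $T_jv=0$, identity \eqref{TT} with $w=v$ shows that it is equivalent to $R_{ijk}=R_{ikj}=0$.
\end{proof}

\section{The spectral curve of a chain}\label{sec:curve}

In this section $V$ has multiplicity $q$, with $0<q<\infty$, and $H=0$.

Let $\la_1,\la_2,\dots$ be indeterminates and let $\LL$ be an algebraic closure of $\F(\la_1,\la_2,\dots)$. The derivations $\pa/\pa u^n$ and $\pa_{\la_i}$ extend uniquely to commuting derivations of $\LL$, and each element of $\LL$ depends on finitely many $u^n$. From now on vector fields have components in $\LL$. They treat the $\la_i$ as constants, and $\pa_{\la_i}$ acts on them componentwise. The letters $\la,\mu,\nu$ denote distinct indeterminates among the $\la_i$. For $x\in\LL$ put
\[
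E_x=\ker(V-x),\qquad G_x=\bigcup_k\ker(V-x)^k .
\]
The sum of the spaces $G_x$ is direct. For $X$ in this sum, $X_\la$ denotes its component in $G_\la$. Fix a basis $e_1(\la),\dots,e_q(\la)$ of the eigenvectors with components in $\F(\la)$.

\begin{lemma}\label{lem:G}
The $e_a(\la)$ form a basis of $E_\la$ over $\LL$. As additive groups,
\[
\ker(V-\la)^{k+1}=E_\la\oplus\pa_\la E_\la\oplus\dots\oplus\pa_\la^kE_\la .
\]
\end{lemma}

\begin{proof}
Let $C$ be the cokernel of $V^*-\la$ on one-forms with coefficients in $\F(\la)$. Its dual has dimension $q$, hence so does $C$, and $E_\la=\operatorname{Hom}_{\F(\la)}(C,\LL)$. This proves the first claim. Differentiating $(V-\la)\xi=0$ gives $(V-\la)\pa_\la^k\xi=k\,\pa_\la^{k-1}\xi$. Thus $(V-\la)^k\pa_\la^k\xi=k!\,\xi$ for $\xi\in E_\la$, and the second claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:bott}
We have $[G_\la,G_\mu]\subseteq G_\la+G_\mu$. For $Y\in\sum_{\mu\ne\la}G_\mu$ define
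\[
D_Y:G_\la\to G_\la,\qquad D_YX=[Y,X]_\la .
\]
Then $D_Y$ is $\LL$-linear in $Y$, it maps $E_\la$ into $\ker(V-\la)^2$, and
\begin{equation}\label{flat}
[D_Y,D_Z]=D_{[Y,Z]}\qquad\text{for }Y\in G_\mu,\ Z\in G_\nu .
\end{equation}
\end{lemma}

\begin{proof}
For $X\in E_\la$ and $Y\in E_\mu$ the eigenvalues are constants, so
\begin{equation}\label{Heig}
H(X,Y)=(V-\la)(V-\mu)N(X,Y)=(V-\la)^2(V-\mu)^2[X,Y].
\end{equation}
Hence $[e_a(\la),e_b(\mu)]\in\ker(V-\la)^2+\ker(V-\mu)^2$. Apply $\pa_\la^k\pa_\mu^l$ to this inclusion, noting that $\pa_\la$ preserves $G_\la$ and commutes with $V-\mu$, and similarly for $\pa_\mu$. Since the $\pa_\la^ke_a(\la)$ span $G_\la$, the Leibniz rule gives all the assertions but the last. Finally, \eqref{flat} is the $G_\la$-component of the Jacobi identity for $Y$, $Z$ and $X\in G_\la$, because $[G_\mu,G_\nu]$ has no such component.
\end{proof}

Thus $D$ is an analogue of the Bott connection of a foliation. It need not commute with $V$, and we set
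\[
\Phi_Y=[V,D_Y],\qquad \phi_Y=\Phi_Y|_{E_\la}=(V-\la)D_Y|_{E_\la}\in\End_\LL(E_\la).
\]
Let $\A\subseteq\End_\LL(E_\la)$ be the unital $\LL$-algebra generated by all the $\phi_Y$.

By Lemma~\ref{lem:G}, every $a\in\End_\LL(E_\la)$ has a unique additive extension $\hat a$ to $G_\la$ that commutes with $\pa_\la$, namely $\hat a(\pa_\la^k\xi)=\pa_\la^k(a\xi)$. The map $a\mapsto\hat a$ is an injective ring homomorphism, and $\hat\la=V$. If $\pa_\la Y=0$, then $D_Y$ commutes with $\pa_\la$, and therefore $\Phi_Y=\hat\phi_Y$.

\begin{lemma}\label{lem:comm}
For $Y\in G_\mu$ and $Z\in G_\nu$ we have
\begin{equation}\label{higgs}
[V,\Phi_Y]=0,\qquad [D_Y,\Phi_Z]-[D_Z,\Phi_Y]=\Phi_{[Y,Z]},\qquad[\Phi_Y,\Phi_Z]=0 .
\end{equation}
The algebra $\A$ is commutative and is generated by finitely many operators whose matrices in the basis $e_a(\la)$ have entries in $\F(\la)$. It is also generated by the $\phi_{e_b(\nu)}$, where $1\le b\le q$ and $\nu$ runs over any infinite set of indeterminates other than $\la$.
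\end{lemma}

\begin{proof}
If $Y=\pa_\mu^le_b(\mu)$, then $\Phi_Y=\hat\phi_Y$ commutes with $V=\hat\la$. The first identity follows by linearity in $Y$. Taking the commutator of \eqref{flat} with $V$ once gives the second identity, and twice gives the third.

The matrix of $\phi_{e_b(\mu)}$ has entries in $\F(\la,\mu)$. Write it as $\Delta(\la,\mu)^{-1}\sum_k\phi_{bk}(\la)\mu^k$, with $\Delta$ scalar and the sum finite. The matrix of $\phi_Y$ for $Y=\pa^l_\mu e_b(\mu)$ is its $l$-th derivative in $\mu$. So every $\phi_Y$ is an $\LL$-linear combination of the $\phi_{bk}$. Conversely, by the Vandermonde determinant, the $\phi_{bk}$ are combinations of the $\phi_{e_b(\nu)}$ for any sufficiently large set of $\nu$. The $\phi_{bk}$ commute, by comparing coefficients of $\mu^k\nu^l$ in the third identity.
\end{proof}

The next lemma is the key step. It shows that $P=0$ controls each of the two commutators in the second identity of \eqref{higgs}, and not only their difference.

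\begin{lemma}\label{lem:key}
Assume $P=0$. For $Y\in E_\mu$ and $Z\in E_\nu$, the restriction of $\Theta=[D_Y,\Phi_Z]$ to $E_\la$ belongs to $\A$.
\end{lemma}

\begin{proof}
By \eqref{higgs}, $[V,\Theta]=[\Phi_Y,\Phi_Z]=0$, so $\Theta$ preserves $E_\la$. The definition of $N$ gives $N(G_\mu,G_\nu)\subseteq G_\mu+G_\nu$ and, for $X\in G_\la$ and $W\in G_\mu+G_\nu$,
\[
N(X,W)_\la=\Psi_WX,\qquad \Psi_W:=\Phi_{VW}-V\Phi_W .
\]
Each $\Psi_W$ commutes with $V$ and restricts to an element of $\A$. In particular $\Psi_Y=(\mu-V)\Phi_Y$ and $\Psi_Z=(\nu-V)\Phi_Z$.

Now let $X$ vary in $E_\la$, and write $\equiv$ for equality up to a term $aX$, with $a\in\A$ independent of $X$. On the arguments $(X,Y,Z)$ we have
\[
P=-(V-\mu)(V-\nu)Q,\qquad Q=-(\la-\mu)(\la-\nu)K+2(2\la-\mu-\nu)M .
\]
Since $(V-\mu)(V-\nu)$ is invertible on $G_\la$, we get $Q_\la=0$. With $W=(V+\la-\mu-\nu)N(Y,Z)$,
\[
M_\la=\Psi_WX-\mu\Psi_Y\Psi_ZX+\nu\Psi_Z\Psi_YX\equiv0 .
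\]
Therefore $K_\la\equiv0$. On the other hand,
\[
K=\sum_{\rm cyc}\Bigl((V^2-\la^2)[X,N(Y,Z)]+V^2N(X,[Y,Z])+N\bigl(X,(V^2-\mu^2-\nu^2)[Y,Z]\bigr)\Bigr),
\]
where the eigenvalues are permuted together with the vectors. The $G_\la$-component of the displayed summand is
\[
-2\la\,\phi_{N(Y,Z)}X+\la^2\Psi_{[Y,Z]}X+\Psi_{(V^2-\mu^2-\nu^2)[Y,Z]}X\equiv0 .
\]
The other two summands contribute
\begin{align*}
&-(V^2-\mu^2)D_Y\Psi_ZX-(2V^2-\la^2-\nu^2)\Psi_YD_ZX\\
&+(V^2-\nu^2)D_Z\Psi_YX+(2V^2-\la^2-\mu^2)\Psi_ZD_YX .
\end{align*}
On $E_\la$ we have $(V^2-\la^2)D_Y=2\la\phi_Y$, and likewise for $Z$. So $V^2$ may be replaced by $\la^2$ in these four terms, and
\[
K_\la\equiv(\la^2-\nu^2)[D_Z,\Psi_Y]X-(\la^2-\mu^2)[D_Y,\Psi_Z]X .
\]
Now $[D_Y,\Psi_Z]X=\Phi_Y\Phi_ZX+(\nu-V)\Theta X\equiv(\nu-\la)\Theta X$. In the same way, using the second identity of \eqref{higgs}, $[D_Z,\Psi_Y]X\equiv(\mu-\la)\Theta X$. Hence
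\[
0\equiv K_\la\equiv(\la-\mu)(\la-\nu)(\mu-\nu)\,\Theta X ,
\]
which is the assertion.
\end{proof}

We can now select the eigenvectors that will be tangent to the reductions.

\begin{theorem}\label{thm:curve}
Assume that $P=0$ or that $q=1$. Then there are linearly independent $\zeta_1,\dots,\zeta_p\in E_\la$, with $p\ge1$ and with components in a finite extension of $\F(\la)$, having the following property. For every $\mu\neq\la$ and $Y\in E_\mu$ there is a scalar $\chi(Y)\in\LL$ such that
\begin{equation}\label{scalar}
D_Y\zeta_a\in\chi(Y)\,\pa_\la\zeta_a+\spanop_\LL(\zeta_1,\dots,\zeta_p),\qquad a=1,\dots,p .
\end{equation}
\end{theorem}

\begin{proof}
If $q=1$, take $\zeta_1=e_1(\la)$ and use Lemmas~\ref{lem:G} and~\ref{lem:bott}.

Assume $P=0$. The commuting matrices $\phi_{bk}$ have a nonzero joint eigenspace over a finite extension of $\F(\la)$. Let $\zeta_1,\dots,\zeta_p$ be a basis of it and let $F$ be their span over $\LL$. The algebra $\A$ acts on $F$ through a character $\chi$, and $F$ is the annihilator in $E_\la$ of the maximal ideal $\mathfrak m=\ker\chi$. Put $\chi(Y)=\chi(\phi_Y)$. By linearity it suffices to treat $Y=e_b(\mu)$.

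For $c\in\LL$ we have $\hat c=c+(\pa_\la c)(V-\la)$ on $\ker(V-\la)^2$. Hence
\[
[D_Y,\hat c]\,|_{E_\la}=Y(c)-(\pa_\la c)\,\phi_Y\in\A .
\]
By Lemma~\ref{lem:key}, also $[D_Y,\hat\phi_Z]\,|_{E_\la}\in\A$ for $Z=e_{b'}(\nu)$ with $\nu\ne\la,\mu$. The scalars and these $\phi_Z$ generate $\A$ as a ring, and all these commutators commute with $\pa_\la$. Therefore there is a derivation $\delta$ of the ring $\A$ such that
\[
[D_Y,\hat a]=\widehat{\delta a},\qquad a\in\A .
\]

A derivation of a commutative Artinian $\mathbb Q$-algebra preserves every maximal ideal (compare \cite{Seidenberg}). Indeed, it kills idempotents. It also preserves nilpotents, because $a^k=0$ implies $0=\delta^k(a^k)\in k!\,(\delta a)^k+a\A$. A maximal ideal is generated by an idempotent and the nilpotents.

Thus $\delta\mathfrak m\subseteq\mathfrak m$. For $a\in\mathfrak m$ and $\zeta\in F$ it follows that $\hat aD_Y\zeta=D_Y(a\zeta)-(\delta a)\zeta=0$. Write $D_Y\zeta=\eta_0+\pa_\la\eta_1$ with $\eta_0,\eta_1\in E_\la$. Then $a\eta_0=a\eta_1=0$ for all $a\in\mathfrak m$, so $\eta_0,\eta_1\in F$. Applying $V-\la$ gives $\eta_1=\phi_Y\zeta=\chi(Y)\zeta$, and \eqref{scalar} follows.
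\end{proof}

The eigenvalues $\chi(\phi_{bk})$ generate the function field of an algebraic curve over $\F$ covering the $\la$-line. It plays the role of a spectral curve, and the $\zeta_a$ span a vector bundle over an open part of it.

\section{The Gibbons--Tsarev system of a chain}\label{sec:GT}

By Lemma~\ref{lem:natural}, the first assertion of Theorem~\ref{thm:main} follows from the next proposition.

\begin{proposition}\label{prop:GT}
Let $V$ have multiplicity $q$, with $0<q<\infty$, and let $H=0$. If $P=0$ or $q=1$, then for every $m$ there are indices $k_1,\dots,k_m$ such that a reduction satisfying \eqref{data} exists for generic $(u_0,v_0)$ and arbitrary $\ell_1,\dots,\ell_m$.
\end{proposition}

We first write down the equations to be solved. For $i=1,\dots,m$ take the vectors $\zeta_{ia}\in E_{\la_i}$ of Theorem~\ref{thm:curve}. Rescale $\zeta_{i1}$ so that one of its components, with index $k_i$, equals $1$. Introduce new variables $c_i^a$ and put
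\[
y_i=(\la_i,c_i^1,c_i^2,\dots),\qquad \xi_i=\sum_ac_i^a\zeta_{ia}.
\]
Treating the $c_i^a$ as constants, \eqref{scalar} gives for $i\ne j$
\[
D_{\xi_j}\xi_i=-A_{ij}\,\pa_{\la_i}\xi_i-\sum_aB_{ij}^a\,\zeta_{ia},
\]
where $A_{ij}$ and $B^a_{ij}$ are functions of $(u,y_i,y_j)$. Define vector fields in the variables $(u,y_1,\dots,y_m)$ by
\[
\X_j=\xi_j+\sum_{i\ne j}\Bigl(A_{ij}\frac{\pa}{\pa\la_i}+\sum_aB^a_{ij}\frac{\pa}{\pa c^a_i}\Bigr).
\]
The \emph{Gibbons--Tsarev system} of the chain is
\begin{equation}\label{GT}
\pa_ju=\X_ju=\xi_j,\qquad \pa_jy_i=\X_jy_i\quad(i\ne j).
\end{equation}

\begin{lemma}\label{lem:compat}
For distinct $i,j,k$ we have $[\X_j,\X_k]u=0$ and $[\X_j,\X_k]y_i=0$.
\end{lemma}

\begin{proof}
Let vector fields act componentwise on $\xi_k$. By construction $\X_j\xi_k=\xi_j(\xi_k)-D_{\xi_j}\xi_k$. Since $[\xi_j,\xi_k]=D_{\xi_j}\xi_k-D_{\xi_k}\xi_j$, we get $\X_j\xi_k=\X_k\xi_j$. So $Z_{jk}=[\X_j,\X_k]$ kills $u$.

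The Jacobi identity for $\X_i,\X_j,\X_k$, applied to $u$, now reads
\[
Z_{jk}\xi_i+Z_{ki}\xi_j+Z_{ij}\xi_k=0 .
\]
Its first term is $Z_{jk}(\la_i)\,\pa_{\la_i}\xi_i+\sum_aZ_{jk}(c_i^a)\,\zeta_{ia}$, which lies in $G_{\la_i}$. The other two lie in $G_{\la_j}$ and $G_{\la_k}$, so each term vanishes. Applying $V-\la_i$ to the first gives $Z_{jk}(\la_i)=0$, and then $Z_{jk}(c^a_i)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:GT}]
The right-hand sides of \eqref{GT} are polynomials in the $c_i^a$. Their countably many coefficients lie in one finite extension of $\F(\la_1,\dots,\la_m)$. At a generic point $(u_0,v_0)$, a choice of branch of a primitive element makes all of them holomorphic. We prescribe
\[
u(0)=u_0,\qquad y_i=(\ell_i(r^i),1,0,\dots,0)\quad\text{on the $r^i$-axis}.
\]
A solution of \eqref{GT} with these data is a reduction, with $v^i=\la_i(r)$, and it satisfies \eqref{data}.

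System \eqref{GT} is of the type studied by Darboux \cite{Darboux}. Since it has infinitely many unknowns, we give the existence proof. For an unknown $z$, let $J_z$ be the set of indices $j$ for which $\pa_jz$ is prescribed. Start from the series equal to the data, and suppose inductively that all the errors $\pa_jz-\X_jz$ vanish in degrees less than $d$. Let $\eps^z_j$ be their parts of degree $d$.

For distinct $j,k\in J_z$, the function $\X_jz$ involves only unknowns $z'$ with $k\in J_{z'}$. Thus $\pa_k(\X_jz)=\X_k\X_jz$ in degrees less than $d$, and Lemma~\ref{lem:compat} gives $\pa_k\eps^z_j=\pa_j\eps^z_k$. By the Poincar\'e lemma there is a unique homogeneous polynomial $\theta^z$ of degree $d+1$ that satisfies $\pa_j\theta^z=\eps_j^z$ for $j\in J_z$ and vanishes when all $r^j$ with $j\in J_z$ do. Replacing each $z$ by $z-\theta^z$ preserves the data and removes the errors of degree $d$. The limit is the required solution.
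\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to treat block Hessenberg chains. Let $\Sigma_k$ be the space of solutions $(\xi^1,\dots,\xi^{n_{k+1}})$ of the first $n_k$ equations of $V\xi=\la\xi$. It is nonzero, since $n_{k+1}>n_k$. By the rank condition, the projections $\cdots\to\Sigma_1\to\Sigma_0\to\F(\la)^{n_0}$ are injective. So the dimensions stabilize, and the multiplicity lies between $1$ and $n_0$.

The rank condition also shows that the first $n_k$ components of an eigenvector are combinations of its first $n_0$ components, with coefficients depending only on $\la,u^1,\dots,u^{n_k}$. The functions $A_{ij}$, $B_{ij}^a$ and the first $n_0$ components of the $\zeta_{ia}$ depend on finitely many variables. Hence, for every large $k$, the equations \eqref{GT} for $u^1,\dots,u^{n_k},y_1,\dots,y_m$ form a closed finite system.

Suppose that the $\ell_i$ converge. Each Taylor coefficient of an unknown $z$ of this finite system is either a datum or is given by an equation $\pa_jz=\X_jz$. By induction on the degree, $z-z(0)$ is majorized by $\psi(r^1+\dots+r^m)$, where
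\[
\psi'(s)=\frac{C}{1-Cs-C\psi(s)},\qquad\psi(0)=0,
\]
and $C$ is large enough. So every $u^n(r)$ and every $v^i(r)$ converges.
\end{proof}

\section{Symmetries and conservation laws of a chain of shift one}\label{sec:shift}

In this section $V$ has shift one. Its multiplicity is one. The eigenvector $\xi(t)$ with eigenvalue $t$ and $\xi^1=1$ has as its $n$-th component a polynomial of degree exactly $n-1$. Therefore $\alpha\mapsto\alpha(\xi(t))$ identifies one-forms with $\F[t]$, and $V^*$ with multiplication by $t$. This is the counterpart of the cyclicity used in \cite{AL}, and it has three consequences.
\begin{itemize}
\item A tensor is determined by its values on $\xi(\la),\xi(\mu),\dots$.
\item A chain commuting with $V$ has the form $W=w(V)$ with $w\in\F[t]$.
\item For every $x\in\LL$, the space $E_x$ is spanned by $\xi(x)$, and $G_x$ by the derivatives $\xi^{(k)}(x)$.
\end{itemize}
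We write $w[x,y]$ and $w[x,y,z]$ for divided differences.

We first show that one symmetry forces $H=0$. The argument rests on a property of the chords of the graph of a polynomial $w\in\F[t]$ of degree $d\ge3$. For $x,y\in\LL$ algebraically independent over $\F$, let $x*y$ be the set of roots of $w[x,y,t]$. They are the abscissas of the further points where the chord through $x$ and $y$ meets the graph.

\begin{lemma}\label{lem:chords}
The set $x*y$ has $d-2$ elements, all different from $x$ and $y$. If $z\in x*y$, any two of $x,y,z$ are algebraically independent over $\F$, and the third is algebraic over them. Moreover, list the elements
\[
\tau\in\rho*\nu,\qquad\rho\in\la*\mu,
\]
together with those obtained by cyclic permutations of $\la,\mu,\nu$. These $3(d-2)^2$ elements are distinct, and none is algebraic over the field generated by $\F$ and two of $\la,\mu,\nu$.
\end{lemma}

\begin{proof}
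Let $at+b$ be the chord through $x$ and $y$. Since $x,y$ are algebraic over $\F(a,b)$, the elements $a,b$ are algebraically independent. So $w(t)-at-b$ is irreducible over $\F(a,b)$ and has simple roots. The polynomial $w[x,y,z]$ is symmetric, and its leading coefficient in each variable lies in $\F$. The first two assertions follow.

Let $\tau\in\rho*\nu$ with $\rho\in\la*\mu$. If $\tau$ were algebraic over $\F(\la,\mu)$, so would be $\nu$. If it were algebraic over $\F(\la,\nu)$, so would be $\rho$, and then $\mu$. The case of $\F(\mu,\nu)$ is the same. Suppose that also $\tau\in\tilde\rho*\nu$ for another $\tilde\rho\in\la*\mu$. Then the chord through $\nu$ and $\tau$ contains $\rho$ and $\tilde\rho$, so it is the chord through $\la$ and $\mu$. This again makes $\nu$ algebraic over $\F(\la,\mu)$.

Up to renaming the variables, it remains to exclude that $\tau\in\rho'*\mu$ with $\rho'\in\la*\nu$. After translating $t$ and rescaling $w$, we may assume $w=t^d+O(t^{d-2})$. Expand all elements as Puiseux series in $1/\nu$ over the algebraic closure of $\F(\la,\mu)$, and put $\kappa=1/(d-1)$.

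Let $x$ be independent of $\nu$, let $y$ have a simple pole at $\nu=\infty$, and let $z\in x*y$. We have $w[x,z]=w[x,y]$ and $w[x,t]=(t+\kappa x)^{d-1}+O(t^{d-3})$. Therefore
\[
z=\eps y+(\eps-1)\kappa x+o(1),\qquad\eps^{d-1}=1 .
\]
Here $\eps\ne1$, because the leading term of $w[x,y,z]=0$ gives $1+\eps+\dots+\eps^{d-2}=0$. We use this three times. Up to $o(1)$,
\[
\tau=\eps_1\nu+(\eps_1-1)\kappa\rho,\qquad
\rho'=\eps_2\nu+(\eps_2-1)\kappa\la,\qquad
\tau=\eps_3\rho'+(\eps_3-1)\kappa\mu .
\]
Hence $\eps_1=\eps_2\eps_3$ and $(\eps_1-1)\rho=(\eps_1-\eps_3)\la+(\eps_3-1)\mu$. So $\rho=\theta\la+(1-\theta)\mu$ with $\theta\in\C$, and $w[\la,\mu,\theta\la+(1-\theta)\mu]$ is the zero polynomial in $\la,\mu$. Setting $\mu=\la$ gives $w''=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:one}
If $V$ has a symmetry $W=w(V)$ that is not a constant linear combination of $\Id$ and $V$, then $\deg w\ge2$ and $H=0$.
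\end{proposition}

\begin{proof}
Put $\beta(\la,\mu)=[\xi(\la),\xi(\mu)]$, a vector with components in $\F[\la,\mu]$. Polarizing \eqref{symm} and evaluating on $X=\xi(\la)$ and $Y=\xi(\mu)$, we find
\begin{equation}\label{res}
(V-\la)(V-\mu)\,w[\la,\mu,V]\,\beta(\la,\mu)=X(w(\mu))\,Y-Y(w(\la))\,X .
\end{equation}
(For finitely many components this is \cite[(2.9)--(2.10)]{PSS}.) If $\deg w\le1$, the left-hand side vanishes and $w$ has constant coefficients. So $\deg w\ge2$. Applying $(V-\la)(V-\mu)$ to \eqref{res} and using \eqref{Heig}, which holds for any chain, we obtain
\[
w[\la,\mu,V]\,H(X,Y)=w[\la,\mu,V]\,(V-\la)^2(V-\mu)^2\beta(\la,\mu)=0 .
\]
This settles the case $\deg w=2$.

Let $\deg w\ge3$. By Lemma~\ref{lem:chords}, for every algebraically independent pair $x,y$ there are $c(x,y,z)\in\LL$ such that
\begin{equation}\label{beta}
\beta(x,y)\in G_x+G_y+\sum_{z\in x*y}c(x,y,z)\,\xi(z).
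\end{equation}
Suppose that $H\ne0$. Then $H(\xi(x),\xi(y))\ne0$ for every such pair. Since $w[x,y,V]$ is invertible on $G_x+G_y$, for every such pair some $c(x,y,z)$ is nonzero.

Let $G'$ be the sum of the $G_z$ with $z$ algebraic over one of the fields $\F(\la,\mu)$, $\F(\mu,\nu)$, $\F(\nu,\la)$. Differentiating \eqref{beta} for the pair $(\la,\nu)$ with respect to $\la$ shows that $[G_\la,\xi(\nu)]\subseteq G'$, and the same holds for $G_\mu$. For $\rho\in\la*\mu$ and $c\in\LL$, the chain rule gives $[c\,\xi(\rho),\xi(\nu)]\in c\,\beta(\rho,\nu)+G_\rho$. The Jacobi identity $\sum_{\rm cyc}[\beta(\la,\mu),\xi(\nu)]=0$ therefore implies
\[
\sum_{\rm cyc}\ \sum_{\rho\in\la*\mu}\ \sum_{\tau\in\rho*\nu}c(\la,\mu,\rho)\,c(\rho,\nu,\tau)\,\xi(\tau)\in G'.
\]
By Lemma~\ref{lem:chords} these vectors $\xi(\tau)$ are linearly independent modulo $G'$. So all the products vanish. But we can choose $\rho$ with $c(\la,\mu,\rho)\neq0$, and then $\tau$ with $c(\rho,\nu,\tau)\ne0$. This contradiction shows that $H=0$.
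\end{proof}

In the opposite direction, we obtain symmetries and conservation laws as parallel sections of two connections of finite rank. Reductions serve to compute their curvature.

\begin{proposition}\label{prop:hier}
An integrable chain of shift one has properties \emph{(i)}, \emph{(iv)} and \emph{(vi)} of Theorem~\ref{thm:shift}.
\end{proposition}

\begin{proof}
On a reduction, $\pa_iu=c_i\,\xi(v^i)$ with $c_i(0)\ne0$. By Lemma~\ref{lem:natural} at $r=0$, the tensors $H$ and $P$ vanish on the vectors $\xi(v_0^i)$ for generic $(u_0,v_0)$. So they vanish identically, which is (i).

\emph{Symmetries.} By \eqref{Heig} and skew-symmetry,
\[
N(\xi(\la),\xi(\mu))=g(\la,\mu)\xi(\la)-g(\mu,\la)\xi(\mu),\qquad
g(\la,\mu)=\frac{du^1\bigl((V-\mu)N(\xi(\la),\xi(\mu))\bigr)}{\la-\mu}.
\]
The numerator vanishes for $\la=\mu$. It has degree at most $3$ in $\la$, because the components $N^1$ and $N^2$ involve only $du^1,\dots,du^4$. Thus $g$ is a polynomial of degree at most $2$ in $\la$. Consequently
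\[
(\nabla_{\xi(\mu)}w)(\la)=\xi(\mu)\bigl(w(\la)\bigr)+g(\la,\mu)\,w[\la,\la,\mu]
\]
defines a meromorphic connection on the trivial bundle of polynomials $w$ of degree at most $d$, over some $U_n$.

Pull it back along a reduction, and put $w^i=w(v^i)$ for a section $w$. Lemma~\ref{lem:natural} gives $(v^i-v^j)\pa_jv^i=c_j\,g(v^i,v^j)$. Since $(\la-\mu)w[\la,\la,\mu]=w'(\la)-w[\la,\mu]$, we find
\[
(\nabla_jw)^i=\pa_jw^i-\pa_jv^i\,w[v^i,v^j]=(T_jw)^i,\qquad i\ne j .
\]
By Lemma~\ref{lem:tsarev}, $([\nabla_3,\nabla_2]w)(v^1)=0$ on a semi-Hamiltonian reduction with three components. So the curvature of $\nabla$ on $\xi(\mu),\xi(\nu)$, applied to $w$ and evaluated at $\la$, vanishes at generic $(u,\la,\mu,\nu)$. Hence $\nabla$ is flat for every $d$, and locally there are parallel polynomials of all degrees $0,\dots,d$. The polynomial $t$ is parallel too.

Two parallel polynomials $w,\tilde w$ restrict to diagonal symmetries of each reduction, and these commute. So the polarized tensor \eqref{symm} of the pair $w(V),\tilde w(V)$ vanishes on $\xi(v^1_0),\xi(v^2_0)$ for generic $(u_0,v_0)$, hence identically. This proves (iv).

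\emph{Conservation laws.} For a one-form $\alpha$ put
\begin{equation}\label{natural}
(\nabla'_{\xi(\mu)}\alpha)(\xi(\la))=\frac{\bigl(d(V^*\alpha)-\mu\,d\alpha\bigr)(\xi(\mu),\xi(\la))}{\la-\mu}.
\end{equation}
The right-hand side is a polynomial and satisfies the Leibniz rule in $\alpha$. For $\alpha=du^k$ its degree in $\la$ is at most $k-1$. So $\nabla'$ is a connection on the bundle spanned by $du^1,\dots,du^n$, for every $n$.

On a reduction, with $\alpha_i=\alpha(\pa_iu)$, formula \eqref{natural} becomes $(\nabla'_j\alpha)_i=(S_j\alpha)_i$ for $i\ne j$. As before, Lemma~\ref{lem:tsarev} shows that $\nabla'$ is flat. If $\nabla'\alpha=0$, then exchanging $\la$ and $\mu$ in \eqref{natural} gives $d\alpha=0$ and $d(V^*\alpha)=0$. Locally, we thus obtain for each $k\le n$ a conserved density $h^k(u^1,\dots,u^k)$ with $\pa h^k/\pa u^k\ne0$. This proves (vi).
\end{proof}

The connection $\nabla'$ is torsionless and satisfies $d_{\nabla'}V=0$. It is the analogue for chains of the natural connection of \cite{AL}, except that no cyclic vector field has to be chosen.

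\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii). By Proposition~\ref{prop:hier}, (ii) implies (i), (iv) and (vi). Clearly (iv)$\Rightarrow$(iii) and (vi)$\Rightarrow$(v). It remains to show that each of (iii) and (v) implies (ii) locally. Then (i) holds locally, and hence everywhere by analytic continuation.

In both cases $H=0$, by Proposition~\ref{prop:one} or by assumption. Since $q=1$, Proposition~\ref{prop:GT} provides reductions with arbitrary data \eqref{data}. We check that they are semi-Hamiltonian.

Assume (iii). The tuples $v^i$ and $w^i=w(v^i)$ are both annihilated by the $T_j$. So \eqref{TT} gives two linear equations for $R_{ijk},R_{ikj}$. Their determinant is an invertible multiple of $w[v^i,v^j,v^k]$, which is nonzero at generic $(u_0,v_0)$ because $\deg w\ge2$. Hence $R_{ijk}=0$.

Assume (v), with densities $h_1,h_2,h_3$. The polynomials $dh_l(\xi(t))$ are linearly independent over $\F$. So the matrix of their values at $v^i,v^j,v^k$ is invertible for generic $(u_0,v_0)$. Applying \eqref{SS} to the three forms $dh_l$ gives $R_{jik}=0$. This last step is a version of S\'evennec's theorem on conservative diagonal systems \cite{Sevennec}.
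\end{proof}

\section{Appendix 1: reconstruction of a conservative chain}

Consider a conservative chain of shift one,
\begin{equation}\label{cons}
u^l_t=\sigma^l(u^1,\dots,u^{l+1})_x,\qquad l=1,2,\dots,
\end{equation}
where the $\sigma^l$ are holomorphic germs at the origin with $\pa\sigma^l/\pa u^{l+1}(0)\ne0$. The equations $H^1_{jk}=0$ involve only $\sigma^1,\sigma^2,\sigma^3$. The equations $H^2_{jk}=0$, $H^3_{jk}=0,\dots$ are then overdetermined systems for $\sigma^4,\sigma^5,\dots$. Ferapontov and Marshall checked their compatibility up to order five and left the general case open \cite[Section 3]{FM}. The following proof does not use the classifications in \cite{OS,PZ}.

\begin{theorem}
If $\sigma^1,\sigma^2,\sigma^3$ satisfy $H^1_{jk}=0$, then there are germs $\sigma^4,\sigma^5,\dots$ such that the chain \eqref{cons} has $H=0$.
\end{theorem}

\begin{proof}
Let $s^l(\la,\mu)$ be the Hessian of $\sigma^l$ evaluated on $\xi(\la),\xi(\mu)$. For a chain \eqref{cons} we have $N^l(\xi(\la),\xi(\mu))=(\la-\mu)s^l$. So $H^1=0$ says that the linear functional $\xi^l(t)\mapsto s^l$ on quadratic polynomials kills $(t-\la)(t-\mu)$. As $s^l$ is symmetric, this means that
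\begin{equation}\label{hess}
s^l(\la,\mu)=f(\la,\mu)\,\xi^l(\la)+f(\mu,\la)\,\xi^l(\mu)
\end{equation}
for $l=1,2,3$. Here $(\la-\mu)f(\la,\mu)=(V^1_1-\mu)s^1+V^1_2s^2$ is a polynomial of degree at most $2$ in each variable. It suffices to arrange \eqref{hess} for all $l$.

For a polynomial $b$ put
\[
(\mathcal L_\mu b)(\la)=-f(\la,\mu)\,b'(\la)-f(\mu,\la)\,b[\la,\mu].
\]
The poles at $\la=\mu$ cancel, and the result has degree at most $\deg b$ in each variable. Moreover,
\begin{equation}\label{Lt}
\mathcal L_\mu(tb)(\la)=\la\,(\mathcal L_\mu b)(\la)-f(\la,\mu)b(\la)-f(\mu,\la)b(\mu).
\end{equation}
Differentiate $d\sigma^l(\xi(\la))=\la\xi^l(\la)$ along $\xi(\mu)$ and compare with \eqref{Lt}. By induction on $k$, \eqref{hess} holds for all $l<k$ if and only if
\begin{equation}\label{star}
\xi(\mu)\bigl(\xi^l(\la)\bigr)=(\mathcal L_\mu\xi^l)(\la)
\end{equation}
holds for all $l\le k$. Suppose that $\sigma^1,\dots,\sigma^{k-1}$ have this property, where $k\ge4$. We construct $\xi^{k+1}$, and then $\sigma^k$.

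Take as coordinates $u^1,\dots,u^{k+1}$ and the coefficients of a polynomial $a(t)$ of degree exactly $k$. Define a vector field $\Xi(\mu)$ by
\[
\Xi(\mu)u^l=\xi^l(\mu)\quad(l\le k),\qquad \Xi(\mu)u^{k+1}=a(\mu),\qquad\Xi(\mu)a=\mathcal L_\mu a .
\]
It has degree $k$ in $\mu$. Its coefficients span a distribution $\mathcal D$ of rank $k+1$, which projects isomorphically to the $u$-directions. An integral manifold of $\mathcal D$ is the graph of a polynomial $a=\xi^{k+1}$ satisfying \eqref{star}.

To see that $\mathcal D$ is involutive, add variables $\la_i,c_i$ for $i=1,2,3$. Put $\Gamma_{ij}=c_jf(\la_i,\la_j)/(\la_j-\la_i)$ and
\[
\X_j=c_j\,\Xi(\la_j)+\sum_{i\ne j}\Bigl(c_jf(\la_i,\la_j)\frac{\pa}{\pa\la_i}+(\Gamma_{ij}c_i+\Gamma_{ji}c_j)\frac{\pa}{\pa c_i}\Bigr).
\]
Let $b$ be any of $\xi^1,\dots,\xi^k,a$, and let $\alpha_i=c_ib(\la_i)$. From $\Xi(\mu)b=\mathcal L_\mu b$ we get
\begin{equation}\label{alpha}
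\X_j\alpha_i=\Gamma_{ij}\alpha_i+\Gamma_{ji}\alpha_j,\qquad i\ne j .
\end{equation}
The right-hand side is symmetric, so $Z=[\X_2,\X_3]$ kills $u^1,\dots,u^{k+1}$. Using \eqref{alpha} twice expresses $Z\alpha_1$ as a combination of $\alpha_1,\alpha_2,\alpha_3$. Hence, with $Z$ acting on the coefficients of $b$,
\[
(Zb)(\la_1)=\gamma_0\,b'(\la_1)+\gamma_1b(\la_1)+\gamma_2b(\la_2)+\gamma_3b(\la_3),
\]
where the functions $\gamma_i$ are the same for all $b$. The left-hand side vanishes for $b=\xi^1,\dots,\xi^4$, which form a basis of the cubic polynomials. By Hermite interpolation all $\gamma_i$ vanish. Since the coefficients of $Za$ do not depend on $\la_1$, it follows that $Za=0$. Now $Zu=0$ and $Za=0$ say that $[\Xi(\la_2),\Xi(\la_3)]$ is a combination of the values of $\Xi$ and $\Xi'$ at $\la_2,\la_3$. So $\mathcal D$ is involutive, and the Frobenius theorem yields $\xi^{k+1}$.

Finally, define a one-form $\omega$ in $u^1,\dots,u^{k+1}$ by $\omega(\xi(t))=t\,\xi^k(t)$. By \eqref{star},
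\[
d\omega(\xi(\mu),\xi(\la))=\bigl(\la\mathcal L_\mu\xi^k-\mathcal L_\mu(t\xi^k)\bigr)(\la)-\bigl(\mu\mathcal L_\la\xi^k-\mathcal L_\la(t\xi^k)\bigr)(\mu),
\]
which vanishes by \eqref{Lt}. Thus $\omega=d\sigma^k$. We have $\pa\sigma^k/\pa u^{k+1}(0)\ne0$, because $t\xi^k$ has degree $k$ at the origin. This completes the induction.
\end{proof}

\section{Appendix 2: the hypotheses of Theorem \ref{thm:main}}

\begin{proposition}
There are chains of multiplicity zero, and chains of infinite multiplicity, with $H=P=0$ and without two-component reductions.
\end{proposition}

\begin{proof}
The chain $u^1_t=0$, $u^{n+1}_t=u^n_x$ has constant coefficients, so $H=P=0$. It has no nonzero eigenvector, and therefore no reduction.

For the second example, start from
\begin{equation}\label{epschain}
u^n_t=u^{n+1}_x+\eps\,u^1u^n_x,\qquad n\ge1,\quad\eps\in\C .
\end{equation}
For arbitrary series $p_i(r^i)$ with distinct constant terms, it has the reductions
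\[
u^n=u^n_0+\sum_i\int_0^{r^i}p_i(s)^{n-1}ds,\qquad v^i=p_i+\eps u^1 .
\]
They are semi-Hamiltonian, since $\Gamma_{ij}=\eps/(p_j-p_i)$. By Theorem~\ref{thm:shift}, $H=P=0$.

Now regard $\eps$ as a formal variable, substitute $u^n=\sum_{k\ge0}u^{n,k}\eps^k$ in \eqref{epschain}, and expand. The result is a chain in the unknowns $u^{n,k}$. The equations $H=P=0$ for \eqref{epschain} are polynomial identities, so they remain true over $\C[[\eps]]$, and their coefficients are the equations $H=P=0$ for the new chain. Its eigenvectors are $\xi^n=(\la-\eps u^1)^{n-1}a$, where $a$ is any series in $\eps$. So its multiplicity is infinite.

A two-component reduction would satisfy $\pa_iu^n=a_ip_i^{n-1}$, where $p_i=v^i-\eps u^1$ and $a_i=\pa_iu^1\neq0$ lie in the integral domain $\C[[\eps,r^1,r^2]]$. The equations $\pa_2(a_1p_1^{n-1})=\pa_1(a_2p_2^{n-1})$ for $n\le4$ are linear in $\pa_2a_1$, $a_1\pa_2p_1$, $\pa_1a_2$, $a_2\pa_1p_2$, with determinant $\pm(v^1-v^2)^4$. Hence $\pa_2p_1=0$, that is, $\pa_2v^1=\eps a_2$. The left-hand side does not contain $\eps$, so $a_2=0$, a contradiction.
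\end{proof}

To see why formal series are needed in general, consider Benney's equations
\[
u^n_t=u^{n+1}_x+(n-1)u^{n-1}u^1_x\qquad\text{for all }n\in\mathbb Z .
\]
This chain has multiplicity one. The $n$-th component of $H(X,Y)$ or $P(X,Y,Z)$ is a fixed polynomial in $n$ and in those components of $u,X,Y,Z$ whose indices are at bounded distance from $n$ or from $1$. It vanishes for large $n$, because the usual Benney chain is integrable \cite{GT}. Hence $H=P=0$.

Take a one-component reduction with $u^1=u^1_0+r$ and constant speed $v\ne0$. It satisfies $v\,\pa_ru^n=\pa_ru^{n+1}+(n-1)u^{n-1}$. So the $k$-th derivative of $u^0$ at $r=0$ equals $(-1)^kk!\,v^{-k}$ times the coordinate $u_0^{-k}$, plus a function of the coordinates $u_0^{-1},\dots,u_0^{1-k}$. Every formal power series therefore occurs as $u^0(r)$ for a suitable initial point.

\end{document}
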